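\documentclass[nofootinbib,twocolumn,aps,letterpaper]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Op}{\mathrm{Op}_h}

\title{Quantum Big Bounce in Dipole Cosmology without Symmetry Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the quantum dipole model of Loop Quantum Gravity, coupled to a massless scalar field, keeping all its anisotropic and inhomogeneous degrees of freedom. On the whole spin-network space the gravitational constraint is unitarily equivalent to a Liouville Hamiltonian. Every physical state bounces: the volume operator grows with probability one in both time directions, and total areas below the scalar momentum are exponentially unlikely at all times. A state which is semi-classical in the far past follows the classical areas, angles and volume uniformly in time. A sharp volume and a sharp scalar momentum are not enough for this, and the cosmic recall inequality of isotropic models fails.
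\end{abstract}

\maketitle

\section{Introduction}
In Loop Quantum Cosmology (LQC) the Big Bang is replaced by a bounce. For the flat isotropic model with a massless scalar field this is an exact result, valid for general states \cite{ACS}. Whether semi-classicality survives the bounce has been debated under the names of cosmic forgetfulness \cite{Boj} and cosmic recall \cite{CS}. Kami\'nski and Paw{\l}owski treated the bounce as a scattering process and bounded the change of the volume dispersion for arbitrary isotropic states \cite{KP}. In these works the symmetry is imposed before quantization. In Loop Quantum Gravity (LQG) much less is known, and quantum bounces have been found in special settings such as one-vertex models \cite{ZLLM,Mak}.

The dipole cosmology of Rovelli and Vidotto \cite{RV} is a truncation of LQG to a graph with two nodes, which contains both anisotropies and inhomogeneities \cite{BMR}. Battisti and Marcian\`o obtained a bounce in its isotropic sector, and argued for cosmic recall by means of time-symmetric wave packets \cite{BM}. The closely related spinorial two-vertex model has been studied at the quantum level in its isotropic sector \cite{BDGL}, and compared with the dipole in \cite{LM}. Its classical dynamics without symmetry was explored numerically in \cite{AGL} and through area bounds in \cite{GRV}. The most complete result is that of Garay {\it et al.} \cite{GGGRV}, who derive a closed Friedmann equation and a classical bounce for the total area. To our knowledge, the quantum evolution has not been solved outside the symmetric sectors.

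Here we solve it on the full Hilbert space of the dipole. We diagonalize the constraint, Eq.~(\ref{liou}), and compute the scattering matrix. For every state we find the asymptotic distribution of all geometric operators, including the LQG volume, Eq.~(\ref{law}). We also obtain a time-independent bound on small areas, Eq.~(\ref{floor}). We then prove cosmic recall, uniformly in time and without assuming isotropy, Gaussianity or time symmetry, Eq.~(\ref{recall}). Finally we show that the inequality of \cite{KP} does not extend beyond isotropy, Eq.~(\ref{forget}).

As in \cite{RV,BMR,BM}, the signature is Euclidean and the Immirzi parameter is one. Our units are $\hbar=c=8\pi G/3=1$.

\section{Dipole cosmology}
The dipole graph has two nodes joined by $L$ links. For $L=4$ it is dual to a three-sphere made of two tetrahedra. Each link $f$ carries a holonomy $U_f\in SU(2)$ and a flux $E_f=E_f^I\tau_I$, where $\tau_I=\sigma_I/2i$ and $E^I_f$ is the momentum of the vector field $\delta U_f=\tau_IU_f$. We allow any $L\ge4$, but take $L=4$ whenever we mention the volume $V=|\det(E_1,E_2,E_3)|^{1/2}$, in which a constant factor is dropped.

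With a homogeneous massless scalar field $\phi$, the Gauss and scalar constraints are \cite{RV}
\begin{gather}
\sum_fE_f=0\,,\qquad\sum_fU_f^{-1}E_fU_f=0\,,\label{gauss}\\
8\sum_{ff'}{\rm Tr}[U_fU_{f'}^{-1}E_{f'}E_f]+p_\phi^2=0\,.\label{scal}
\end{gather}
The scalar constraint has been multiplied by the volume and is the same at both nodes. The factor $8$ fixes the normalization of $\phi$. The sum includes $f=f'$, as is needed for it to vanish on flat connections.

We regard $SU(2)$ as the sphere $S^3$ of unit quaternions $U=(U^0,\vec U)$, with imaginary units $2\tau_I$. The canonical momentum of the point $U_f\in S^3$ is the tangent four-vector $p_f=4E_fU_f$, of length $2|E_f|$. By cyclicity of the trace, (\ref{scal}) becomes
\be\label{P}
p_\phi^2=|P|^2\,,\qquad P=\sum_fp_f\,.
\ee
The constraints (\ref{gauss}) are equivalent to the vanishing of the $SO(4)$ generators $J^{ab}=\sum_f(U^a_fp^b_f-U^b_fp^a_f)$. Together, $P^a$ and $J^{ab}$ generate the conformal group $SO(4,1)$ of $S^3$. In the isotropic sector $U_f=\exp(c\,\omega_f^I\tau_I)$ and $E^I_f=p\,\omega^I_f$, where the $\omega_f$ are the unit normals of a regular tetrahedron. There $|P|^2=32p^2(1-\cos c)$, which gives the constraint of \cite{BM} up to a numerical factor and a shift of $c$.

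On each link we use the two stereographic coordinates and their conjugate momenta,
\begin{align}
x&=\frac{\vec U}{1+U^0}\,,&q&=(1+U^0)\,\vec p-p^0\vec U\,,\nonumber\\
y&=\frac{\vec U}{1-U^0}\,,&k&=(1-U^0)\,\vec p+p^0\vec U\,.\label{stereo}
\end{align}
With $\ell=\vec U\times\vec p=y\times k$, and using $U\cdot p=0$, one finds
\begin{gather}
p^0=y\cdot k\,,\qquad q=|y|^2k-2(y\cdot k)\,y\,,\nonumber\\
2\vec p=q+k\,,\qquad4E=q+2\ell-k\,.\label{flux}
\end{gather}
The flux $U^{-1}EU$ at the second node is obtained by $\ell\to-\ell$, so all that follows applies to either node.

The Hilbert space $\mathcal H$ consists of the $SO(4)$-invariant functions in $L^2((S^3)^L)$, and is spanned by spin networks with spins $j_f$. Let $N_f=2j_f+1$, so that $1-N_f^2$ is the Laplacian on the $f$-th sphere. We order the product $E_fU_f$ symmetrically, which gives
\be\label{pq}
p^a_f=-i\Big(\nabla U^a_f\cdot\nabla_f-\frac32U^a_f\Big)=\frac i2\,[N_f^2,U^a_f]\,.
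\ee
The quantum constraint is then
\be\label{wdw}
(\p_\phi^2+\Theta)\Psi=0\,,\qquad\Theta=\sum_aP^aP^a-\frac94\,.
\ee
The additive constant is part of our choice of quantization. We will see that it is the only one for which the spectrum of $\Theta$ is the classical range $[0,\infty)$.

By a {\it geometric operator} $Q$ of degree $d$ we mean a real, rotation-invariant, homogeneous polynomial of degree $d$ in $E_1,\dots,E_{L-1}$, symmetrically ordered. The last flux is fixed by (\ref{gauss}). Such an operator preserves the spins, so it is a direct sum of Hermitian matrices and is self-adjoint. Examples are the squared areas, the products $E_f\cdot E_{f'}$ which give the dihedral angles, and the determinant which gives $V$.

\section{Classical dynamics}
We collect here the classical facts needed in the quantum theory. Evolution in $\phi$ is generated by $H=|P|$, whose value we identify with $p_\phi$. The triangle inequality gives
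\be\label{clbound}
|P|\le A\equiv2\sum_f|E_f|\,,
\ee
where $A$ is twice the total area (see \cite{GGGRV} for related bounds). For general matter of density $\rho$, the constraint makes $|P|^2$ proportional to $V^2\rho$. In the isotropic sector (\ref{clbound}) is thus the bound $\rho\le\rho_c\propto1/p$ of \cite{BM}.

Let us use the gauge freedom at the second node to set $U_L=1$. Then $p_L^0=0$ and $k_L=\ell_L=0$. There remain $n=L-1$ links, subject to $\sum_{f<L}\ell_f=0$ and to simultaneous rotations. Since $P^I-J^{0I}=\sum_fk_f^I$, we have
\be\label{DT}
H^2=D^2+|T|^2,\quad D=\sum_{f<L}y_f\cdot k_f\,,\quad T=\sum_{f<L}k_f\,.
\ee
We call a solution {\it generic} if the $U_f$ are distinct and do not lie on one circle, and $P$ is not a multiple of $U_L$. In the present gauge this means that the $y_f$ are finite, distinct and not collinear, and that $T\ne0$.

Hamilton's equations are $\dot y_f=(Dy_f+T)/H$ and $\dot k_f=-Dk_f/H$. With $H=\nu_0$ and $\theta=\phi-\phi_0$, the generic solutions are
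\begin{gather}
|T|=\frac{\nu_0}{\cosh\theta}\,,\qquad D=\nu_0\tanh\theta\,,\label{clsol}\\
y_f=\bar y_f\cosh\theta+\frac T{|T|}\sinh\theta\,,\qquad k_f=\frac{\bar k_f}{\cosh\theta}\,,\nonumber
\end{gather}
where $\bar y_f$, $\bar k_f$ and $T/|T|$ are constant. The rescaled point
\be\label{z}
z(\phi)=\big(e^{-|\phi|}y_f(\phi),\,e^{|\phi|}k_f(\phi)\big)_{f<L}
\ee
therefore has limits $z(\pm\infty)$, which also satisfy the genericity conditions. By (\ref{flux}),
\be\label{clflux}
4e^{-|\phi|}E_f(\phi)=\big(q_f+2e^{-|\phi|}\ell_f-e^{-2|\phi|}k_f\big)\big|_{z(\phi)}\,.
\ee
We write $V_\pm$ for the limits of $e^{-3|\phi|/2}V$.

It is convenient to set $k_f=e^s\kappa_f$, with $s=\ln|T|$ and $\kappa$ in the hypersurface $\Sigma=\{|\sum_f\kappa_f|=1\}$ of $\mathbb R^{3n}$. The momentum conjugate to $s$ is $-D$, and the region $T\ne0$ becomes $T^*\mathbb R\times T^*\Sigma$. Both the evolution and the rescaling (\ref{z}) act on the first factor only, while rotations act on the second.

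The following family with $L=4$ will be needed. Here we do not impose $U_L=1$. Let $R_f$ be the identity and the three rotations by $\pi$ about the axes, and take as initial data
\be\label{family}
y_f=R_f(1+\epsilon,1-\epsilon,1)\,,\qquad k_f=R_f(1,1,1)\,,
\ee
with $0\le\epsilon<1$. Since $\sum_fR_f=0$, the sums of the $q_f$, $k_f$ and $\ell_f$ vanish. So (\ref{gauss}) holds and $P=(12,\vec0)$. The four $y_f$ are not coplanar and $U_4\ne\pm1$, so the solution is generic. The vector $P$ is conserved, because $\{P^a,P^b\}\propto J^{ab}=0$. The flow is then the dilation generated by $P^0$, and $4E_f(\phi)=e^\phi q_f+2\ell_f-e^{-\phi}k_f$ with
\[
q_f=R_f(2\epsilon^2-6\epsilon-3,\;2\epsilon^2+6\epsilon-3,\;2\epsilon^2-3)\,.
\]

All these solutions have the same $p_\phi$ and the same regular incoming tetrahedron. The one with $\epsilon=0$ is isotropic, has $V_+>0$, and saturates (\ref{clbound}) at the bounce. At $\epsilon_*=(\sqrt{15}-3)/2$ we have instead $V_+=0$. Just above $\epsilon_*$ the orientation is reversed, so $V$ vanishes at a finite time, although the flow remains regular. Without isotropy, then, $p_\phi$ bounds the area from below but not the volume.

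\section{Quantum dynamics}
We begin with a quantum version of (\ref{clbound}). Let $A=\sum_fN_f$, which is twice the total area when a link is assigned the area $j_f+1/2$. Let $\Pi_m$ be the projector onto $A\le m$. We view $P$ as a map from functions to four-vectors of functions, so that $\Theta+9/4=P^\dagger P$.

The map $W_f=i^{N_f}U_f\,i^{-N_f}$ is an isometry and changes $N_f$ by $\pm1$. Equation (\ref{pq}) reads
\[
p_f=\tfrac12(N_fW_f+W_fN_f)=N_f^{1/2}W_fN_f^{1/2}+Y_f\,.
\]
The raising and lowering parts of $W_f$ have norm at most one. In $Y_f$ they are multiplied by factors $(\sqrt{N+1}-\sqrt N)^2/2<1/8$, with $N\ge1$. Hence $\|Y_f\|\le1/4$, and the Cauchy-Schwarz inequality gives
\[
|\langle\chi,P\psi\rangle|\le\|A^{1/2}\chi\|\,\|A^{1/2}\psi\|+\tfrac L4\|\chi\|\,\|\psi\|\,.
\]
Thus $P$ and $P^\dagger$ send the range of $\Pi_m$ into that of $\Pi_{m+1}$, with norm at most $\sqrt{m(m+1)}+L/4\le m+L/2$. Applying them alternately to a unit vector $\psi=\Pi_m\psi$, we get
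\be\label{iter}
\langle\psi,(P^\dagger P)^r\psi\rangle^{1/2}\le\prod_{j=0}^{r-1}\Big(m+j+\frac L2\Big)\,.
\ee
In particular $\|(P^\dagger P)^r\psi\|\le C^r(2r)!$ for every spin network. A semibounded symmetric operator with a total set of such vectors is essentially self-adjoint (\cite{RS}, Theorem X.40). So $\Theta$ has a unique self-adjoint extension from the span of the spin networks.

Let us now diagonalize it. We restrict invariant functions to $U_L=1$ and multiply them by the square root of the Haar density in the coordinates $y_f$. This maps $\mathcal H$ unitarily onto the rotation-invariant part of $L^2(\mathbb R^{3n})$. Symmetric ordering turns a function linear in the momenta into $-i$ times a Lie derivative on half-densities. The linear relations among $p$, $q$, $k$, $\ell$ and $E$ therefore hold for the operators, and
\[
k_f=-i\nabla_{y_f}\,,\qquad D=-i\sum_{f<L}\Big(y_f\cdot\nabla_{y_f}+\frac32\Big)\,.
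\]
At $U_L=1$ the operator $k_L$ vanishes, while (\ref{pq}) gives $p_L^0=3i/2$. For an invariant $\psi$, the restriction of $P^0\psi$ is thus $(D+3i/2)\psi$, and that of $P^I\psi=(P^I-J^{0I})\psi$ is $T^I\psi$.

For spin networks $\chi$ and $\psi$, the function $\sum_a\overline{P^a\chi}\,P^a\psi$ is gauge invariant. Its integral can be computed at $U_L=1$, with the result
\[
\langle\chi,P^\dagger P\psi\rangle=\big\langle\chi,\big(D^2+\tfrac94+|T|^2\big)\psi\big\rangle\,.
\]
Here $\psi$ is in the domains of $D^2$ and $|T|^2$, because $D$ and $T^I$ generate smooth flows on the compact manifold $(S^3)^n$.

We next Fourier transform from $y$ to $k=e^s\kappa$ and absorb the factor $e^{3ns/2}$ of the measure in the wave function. The Hilbert space becomes $L^2(\mathbb R,ds)\otimes L^2(\Sigma)^{SO(3)}$, with $D=i\p_s$ and $|T|=e^s$. By uniqueness of the self-adjoint extension,
\be\label{liou}
\Theta=\big(-\p_s^2+e^{2s}\big)\otimes1\,.
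\ee
{\it The constraint of the full dipole is the Hamiltonian of Liouville quantum mechanics, with infinite multiplicity.}

This Hamiltonian is well known \cite{DJ}. Its spectrum is $[0,\infty)$ and is purely absolutely continuous. By the Kontorovich-Lebedev theorem, the functions
\be
e_\nu(s)=\frac1\pi\sqrt{2\nu\sinh\pi\nu}\;K_{i\nu}(e^s)\,,\qquad\nu>0\,,
\ee
are a complete, delta-normalized set of eigenfunctions with eigenvalues $\nu^2$. As in \cite{BM}, we keep one frequency sector of (\ref{wdw}). With $H=\sqrt\Theta$, the physical states are
\be\label{state}
\psi_\phi=e^{-i\phi H}\psi=\int_0^\infty d\nu\,g(\nu)\,e^{-i\nu\phi}e_\nu(s)\,,
\ee
where $g$ takes values in $L^2(\Sigma)^{SO(3)}$ and has unit norm. We write $\Prob_\phi$ for probabilities in the state $\psi_\phi$. Unlike mean values, these are defined for all states.

Suppose that $g$ vanishes below some $\nu_1>0$. By (\ref{iter}),
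\[
\|\Pi_m\psi_\phi\|\le\|1_{H\ge\nu_1}\Pi_m\|\le\prod_{j=0}^{r-1}\frac{m+j+L/2}{\nu_1}\,.
\]
Put $m+L/2=\alpha\nu_1$ with $0<\alpha<1$, and $r=\lceil(1-\alpha)\nu_1\rceil$. The logarithm of the product is at most $\nu_1\int_\alpha^1\ln t\,dt$. Therefore, {\it for every state with $p_\phi\ge\nu_1$ and at every time,}
\be\label{floor}
\Prob_\phi\Big(A\le\alpha\nu_1-\frac L2\Big)\le e^{-2\nu_1(1-\alpha+\alpha\ln\alpha)}\,.
\ee

We turn to early and late times, following the scattering picture of \cite{KP}. As $s\to-\infty$, locally uniformly in $\nu>0$,
\begin{gather*}
e_\nu(s)=\sqrt{2/\pi}\,\cos(\delta(\nu)-\nu s)+O(e^{2s})\,,\\
\delta(\nu)=\arg\Gamma(i\nu)+\nu\ln2\,.
\end{gather*}
Let $Z_t=e^{itD}$, which replaces $s$ by $s-t$ in the wave function. It is the quantum form of the rescaling (\ref{z}). We claim that, in norm,
\be\label{Omega}
\Omega_\pm\psi\equiv\lim_{\phi\to\pm\infty}Z_{|\phi|}\psi_\phi=\int_0^\infty\!\frac{d\nu}{\sqrt{2\pi}}\,g\,e^{\pm i(\delta-\nu s)}\,.
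\ee
If $g$ is continuous with compact support in $(0,\infty)$, insert the expansion of $e_\nu$ in (\ref{state}). One exponential gives the right-hand side, and the other tends to zero by the Riemann-Lebesgue lemma. The convergence is locally uniform in $s$, hence weak in $L^2$. Both sides have norm $\|g\|$, so it is strong. It extends to all $g$ by density.

The maps $\Omega_\pm$ are unitary onto the invariant states with $\pm D>0$, and turn $H$ into $\pm D$. The scattering matrix $\Omega_+\Omega_-^{-1}$ leaves $\kappa$ untouched and acts as
\be\label{S}
e^{i\nu s}\longmapsto4^{i\nu}\frac{\Gamma(i\nu)}{\Gamma(-i\nu)}\,e^{-i\nu s}\,.
\ee

It remains to translate (\ref{Omega}) into geometry. Conjugation by $Z_t$ multiplies $q_f$, $\ell_f$ and $k_f$ by $e^t$, $1$ and $e^{-t}$. For a geometric operator of degree $d$ we thus have
\be\label{Qt}
Q_t\equiv e^{-dt}Z_tQZ_t^{-1}=Q\Big(\frac{q+2e^{-t}\ell-e^{-2t}k}4\Big)\,.
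\ee
In the coordinates $x_f$, the operators $q_f=-i\nabla_{x_f}$ commute and have absolutely continuous joint spectrum. Smooth functions with compact support in $x$ are a core for the constant-coefficient operator $Q(q/4)$, and on them $Q_t\to Q(q/4)$. It follows that $F(Q_t)\to F(Q(q/4))$ strongly for every bounded continuous $F$ (\cite{RS}, Theorems VIII.25 and VIII.20).

Let $\mu_\pm$ be the joint distribution of the vectors $X_f=q_f/4$ in the state $\Omega_\pm\psi$. Combining the two strong limits we find that, {\it for every physical state, all geometric operators $Q_i$ of degrees $d_i$, and all bounded continuous $F_i$,}
\begin{multline}\label{law}
\lim_{\phi\to\pm\infty}\Big\langle\psi_\phi,\prod_iF_i\big(e^{-d_i|\phi|}Q_i\big)\,\psi_\phi\Big\rangle\\
=\int d\mu_\pm(X)\prod_iF_i\big(Q_i(X)\big)\,.
\end{multline}
The order of the finitely many factors is immaterial in the limit. Far from the bounce, the quantum polyhedron at a node \cite{BDS} becomes a classical random polyhedron with face vectors $e^{|\phi|}X_f$.

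Since $\mu_\pm$ has a density on $\mathbb R^{3n}$, the zero set of a nonzero polynomial has probability zero. Therefore {\it $e^{-3|\phi|/2}V$ converges in distribution to a random variable $V_\pm$ with $0<V_\pm<\infty$ almost surely.} Every state contracts from infinite volume and expands back to infinite volume. This includes states which at some time lie in the kernel of $V$.

Let us now discuss cosmic recall. We consider families of states labeled by $h\to0$, where $1/h$ is the order of $p_\phi$ in Planck units. A family of unit vectors {\it concentrates} on a compact subset $\mathcal C$ of phase space if $\|\psi^h-\Op(\sigma)\psi^h\|\to0$ for every smooth compactly supported $\sigma$ equal to one near $\mathcal C$. Here $\Op(\sigma)$ is the semi-classical quantization of $\sigma(y,hk)$. No rate and no shape of the wave packet are prescribed. We use three standard consequences of the semi-classical calculus \cite{Zw}.

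(i) Concentration is preserved by changes of coordinates and by the semi-classical Fourier transform, with $\mathcal C$ moved by the corresponding canonical map.

(ii) Concentration on $\{{\rm point}\}\times\mathcal C'\subset T^*\mathbb R\times T^*\Sigma$ is equivalent to two conditions, as one sees with product symbols. First, $s+\ln h$ and $hD$ tend in probability to their values at the point. Second, $\|\psi^h-(1\otimes\Op(\sigma))\psi^h\|\to0$ for $\sigma$ equal to one near $\mathcal C'$.

(iii) Let a self-adjoint operator be a polynomial of fixed degree in $hk$, with coefficients converging smoothly on compact sets as $h\to0$. If its limiting symbol is constant on $\mathcal C$, the operator tends to this constant in probability.

Fix a generic classical solution. Our only assumption is that {\it the incoming states $\Omega_-\psi^h$ concentrate on the rotation orbit of $z(-\infty)=(y^-,k^-)$.}

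Such states exist. The orbit of $y^-$ is free and $\sum_fy_f^-\times k_f^-=0$, so there is a smooth invariant function $S$ with $\nabla S(y^-)=k^-$. Take normalized invariant amplitudes $a_h$, supported within $h^{1/2}$ of that orbit, with $\|\nabla a_h\|=O(h^{-1/2})$. Then $a_he^{iS/h}$ concentrates as required. Since $hD\to-\nu_0$, projecting it onto $D<0$ changes it by $o(1)$.

The main step is to show that (\ref{clsol}) holds in probability, uniformly in $\phi$. By (i) and (ii), in the incoming state
\be\label{in}
s+\ln h\to\ln2\nu_0-\phi_0\,,\qquad-hD\to\nu_0\,.
\ee
We apply to this state the operator
\be\label{cut}
\chi_1(-hD)\,\chi_2(s+\ln h)\,,
\ee
where $\chi_1\in C_c^\infty(0,\infty)$ and $\chi_2\in C_c^\infty(\mathbb R)$ equal one near the respective limits. This changes the state by $o(1)$ in norm, and hence all probabilities by $o(1)$, uniformly in time. Since $[s,\chi_1(-hD)]=O(h)$, the limits (\ref{in}) now hold in mean square.

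By (\ref{Omega}), multiplication of the incoming state by $s$ acts on $g$ as $i\p_\nu+\delta'(\nu)$. Stirling's formula gives $\delta'(\nu)=\ln2\nu+o(1)$ for large $\nu$. Hence $\|(i\p_\nu+\phi_0)g\|\to0$. Define
\[
G_0(u)=\int\frac{d\nu}{\sqrt{2\pi}}\,g(\nu)e^{-i\nu u}\,,\qquad G=\nu_0^{-1/2}\chi_3\,G_0\,,
\]
where $\chi_3(u)$ is smooth, supported in $|u-\phi_0|\le1$, and equal to one near $\phi_0$. The variable $u$ is the time of the bounce. Let $\xi=ih\p_u$, which multiplies $g$ by $h\nu$. Since $h\nu$ is bounded on the support of $g$ and $[\xi,\chi_3]=O(h)$, we have
\begin{gather}
\|\nu_0^{1/2}G-G_0\|\to0\,,\qquad\|(u-\phi_0)G\|\to0\,,\nonumber\\
\|(\xi-\nu_0)^jG\|\to0\qquad(j=1,2)\,.\label{G}
\end{gather}

We now use the kernel of the known B\"acklund map between Liouville and free motion \cite{BCT}. For smooth $F$ with compact support, set
\be\label{Lambda}
(\Lambda_\phi F)(s)=\int\frac{du}{\sqrt{2\pi h}}\,(\xi F)(u)\,e^{-ie^s\sinh(\phi-u)}\,.
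\ee
An integration by parts replaces $\xi F$ in this integral by $he^s\cosh(\phi-u)F$. This gives two exact identities,
\begin{align}
he^s\Lambda_\phi F&=\Lambda_\phi\big[(\xi F)/\cosh(\phi-u)\big]\,,\nonumber\\
hD\,\Lambda_\phi F&=\Lambda_\phi\big[\tanh(\phi-u)\,\xi F\big]\,.\label{exact}
\end{align}
From Eq.~10.32.7 of \cite{DLMF} we have the oscillatory integral
\[
\int_{\mathbb R}dv\,e^{i\nu v-ie^s\sinh v}=2e^{\pi\nu/2}K_{i\nu}(e^s)\,.
\]
With $\hat F(\nu)=(2\pi)^{-1/2}\int du\,Fe^{i\nu u}$, the coefficient of $e_\nu$ in $\Lambda_\phi F$ is therefore
\be\label{coef}
w(\nu)\big[\hat F(\nu)e^{-i\nu\phi}-e^{-\pi\nu}\hat F(-\nu)e^{i\nu\phi}\big]\,,
\ee
where $w^2=h\nu/(1-e^{-2\pi\nu})$ lies between $h\nu$ and $h\nu+h$.

Two estimates follow, both uniform in $\phi$. The first is
\be\label{norm}
\|\Lambda_\phi F\|\le C\,(\|F\|+\|\xi F\|)\qquad(h\le1)\,.
\ee
For the second, note that $|w-\nu_0^{1/2}|\le\nu_0^{-1/2}(|h\nu-\nu_0|+h)$ and $we^{-\pi\nu}\le Ch^{1/2}$. Comparing (\ref{coef}) with (\ref{state}) and using (\ref{G}), we get
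\be\label{close}
\sup_\phi\|\Lambda_\phi G-\psi^h_\phi\|\to0\,.
\ee

Let $\gamma(u)$ be either $\cosh(\phi-\phi_0)/\cosh(\phi-u)$ or $\tanh(\phi-u)$. On the support of $G$, both $\gamma$ and $\gamma'$ are bounded independently of $\phi$. By (\ref{G}), the function
\[
F=\gamma\,(\xi-\nu_0)G+\nu_0\big(\gamma-\gamma(\phi_0)\big)G
\]
satisfies $\|F\|+\|\xi F\|\to0$ uniformly. Equations (\ref{exact}) and (\ref{norm}) then give
\begin{gather}
\sup_\phi\big\|\big(he^s\cosh(\phi-\phi_0)-\nu_0\big)\Lambda_\phi G\big\|\to0\,,\nonumber\\
\sup_\phi\big\|\big(hD-\nu_0\tanh(\phi-\phi_0)\big)\Lambda_\phi G\big\|\to0\,.\label{unif}
\end{gather}
By (\ref{close}) and Chebyshev's inequality, the same limits hold in probability in $\psi^h_\phi$, uniformly in $\phi$. This completes the main step.

Take now any sequence $h\to0$ and any times $\phi_h$ with a limit $\phi_*\in[-\infty,\infty]$, and consider the states $Z_{|\phi_h|}\psi^h_{\phi_h}$. By the main step, $s+\ln h$ and $hD$ tend in probability to their classical values at $z(\phi_*)$. The second condition in (ii) is inherited from $\Omega_-\psi^h$, because $Z_t$, $H$ and $\Omega_-$ act on the variable $s$ alone. These states therefore concentrate on the orbit of $z(\phi_*)$.

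We apply (iii) to $h^dQ_{|\phi_h|}$. By (\ref{Qt}) and (\ref{clflux}), its limiting symbol on the orbit is the limit of $e^{-d|\phi_h|}Q_{\rm cl}(\phi_h)$, where $Q_{\rm cl}$ is the value of $Q$ on the classical solution. Every sequence of times has a subsequence converging in $[-\infty,\infty]$. Hence, {\it for every geometric operator and every $\eta>0$,}
\be\label{recall}
\lim_{h\to0}\,\sup_{\phi\in\mathbb R}\,\Prob_\phi\Big(|h^dQ-Q_{\rm cl}(\phi)|>\eta\,e^{d|\phi|}\Big)=0\,.
\ee

The factor $e^{d|\phi|}$ is the classical growth of $Q$, so (\ref{recall}) controls fluctuations relative to the size of the Universe. By (\ref{law}) it holds also at $\phi=\pm\infty$. A Universe which is semi-classical in the far past thus remains so through the bounce and forever after, however anisotropic or inhomogeneous it is. For the isotropic solution, (\ref{recall}) gives $hA\to\nu_0$ at the bounce, while $hH\to\nu_0$. The threshold $\alpha=1$ in (\ref{floor}) is therefore sharp.

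Our assumption involves all the phase space variables. In isotropic LQC less is needed, since the dispersions obey \cite{KP}
\be\label{KP}
|\Delta\ln V_+-\Delta\ln V_-|\le2\,\Delta\ln p_\phi\,.
\ee
To test this in the dipole, take two families which concentrate on the solutions (\ref{family}) with $\epsilon=0$ and $\epsilon=\epsilon_*$. In both, $h^{3/2}V_-$ and $hp_\phi$ tend in probability to the same two positive values.

On incoming states $V_-=|\det(q/4)|^{1/2}$, and conjugation by $Z_t$ shifts $\ln V_-$ by $3t/2$. Thus $[\ln V_-,\chi_1(-hD)]=O(h)$. We can then apply the cutoff (\ref{cut}) with $\ln(h^{3/2}V_-)$ in place of $s+\ln h$. After this $o(1)$ change, $\ln(h^{3/2}V_-)$ and $\ln(hp_\phi)$ converge in mean square in both families.

By (\ref{recall}), $h^{3/2}V_+$ tends to a positive number in the first family and to zero in the second. The two families are thus asymptotically orthogonal. Their normalized sum inherits the two mean-square limits, while each of the two outcomes for $h^{3/2}V_+$ has limiting probability $1/2$. So {\it there are physical states for which}
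\be\label{forget}
\Delta\ln V_-\to0\,,\quad\Delta\ln p_\phi\to0\,,\quad\Delta\ln V_+\to\infty\,.
\ee
No inequality of the form (\ref{KP}) holds in the dipole, whatever the constant. The outgoing volume depends on the momenta conjugate to the incoming shape, and neither $V_-$ nor $p_\phi$ controls their fluctuations.

\section{Concluding remarks}
The quantum dipole with a massless scalar field is exactly solvable without symmetry reduction, because its constraint is built from the conformal generators of $S^3$. The isotropic bounce of \cite{BM} extends to every physical state, with the volume operator of LQG in place of the scale factor. Cosmic recall extends to all geometric operators and all times, provided that the incoming state is semi-classical in all its degrees of freedom. Two features of the isotropic model are lost: the positive minimum of the classical volume, and the control of the outgoing volume dispersion by $\Delta\ln V_-$ and $\Delta\ln p_\phi$ alone.

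These results concern the Euclidean constraint in the ordering (\ref{wdw}), on graphs with two nodes. A scalar potential or a Lorentzian term would in general spoil the factorization (\ref{liou}). These cases, as well as graphs with more nodes, remain open.

\begin{thebibliography}{99}
\bibitem{ACS} A. Ashtekar, A. Corichi and P. Singh, Phys. Rev. D {\bf 77}, 024046 (2008).
\bibitem{Boj} M. Bojowald, Nature Phys. {\bf 3}, 523 (2007).
\bibitem{CS} A. Corichi and P. Singh, Phys. Rev. Lett. {\bf 100}, 161302 (2008), arXiv:0710.4543.
\bibitem{KP} W. Kami\'nski and T. Paw{\l}owski, Phys. Rev. D {\bf 81}, 084027 (2010), arXiv:1001.2663.
\bibitem{ZLLM} C. Zhang, J. Lewandowski, H. Li and Y. Ma, {\it Bouncing evolution in a model of loop quantum gravity}, arXiv:1904.07046.
\bibitem{Mak} I. M\"akinen, {\it Time evolution of semiclassical states in the one-vertex model of quantum-reduced loop gravity}, arXiv:2604.00999.
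\bibitem{RV} C. Rovelli and F. Vidotto, Class. Quantum Grav. {\bf 25}, 225024 (2008), arXiv:0805.4585.
\bibitem{BMR} M. V. Battisti, A. Marcian\`o and C. Rovelli, Phys. Rev. D {\bf 81}, 064019 (2010), arXiv:0911.2653.
\bibitem{BM} M. V. Battisti and A. Marcian\`o, {\it Big Bounce in Dipole Cosmology}, arXiv:1010.1258.
\bibitem{BDGL} E. F. Borja, J. D\'iaz-Polo, I. Garay and E. R. Livine, Class. Quantum Grav. {\bf 27}, 235010 (2010), arXiv:1006.2451.
\bibitem{LM} E. R. Livine and M. Mart\'in-Benito, Class. Quantum Grav. {\bf 30}, 035006 (2013), arXiv:1111.2867.
\bibitem{AGL} E. Aranguren, I. Garay and E. R. Livine, Phys. Rev. D {\bf 105}, 126024 (2022).
\bibitem{GRV} I. Garay, S. Rodr\'iguez-Gonz\'alez and R. Vera, Phys. Rev. D {\bf 114}, 026018 (2026), arXiv:2604.06572.
\bibitem{GGGRV} I. Garay, L. J. Garay, D. H. Gugliotta, S. Rodr\'iguez-Gonz\'alez and R. Vera, {\it Global variables and dynamics of emergent cosmology in loop gravity}, arXiv:2609.31123.
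\bibitem{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vols. I and II (Academic Press, 1980 and 1975).
\bibitem{DJ} E. D'Hoker and R. Jackiw, Phys. Rev. D {\bf 26}, 3517 (1982).
\bibitem{BDS} E. Bianchi, P. Don\`a and S. Speziale, Phys. Rev. D {\bf 83}, 044035 (2011).
\bibitem{Zw} M. Zworski, {\it Semiclassical Analysis} (American Mathematical Society, 2012), Chaps. 4, 5, 9 and 14.
\bibitem{BCT} E. Braaten, T. Curtright and C. Thorn, Phys. Lett. B {\bf 118}, 115 (1982).
\bibitem{DLMF} {\it NIST Handbook of Mathematical Functions}, edited by F. W. J. Olver {\it et al.} (Cambridge University Press, 2010).
\end{thebibliography}

\end{document}
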